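# Exact Collective Modes and Stability Boundary of a Soliton Train in a Fermi Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized mean-field dynamics of a soliton train in a quasi-one-dimensional Fermi superfluid, for any soliton spacing, polarization and temperature. Products of two quasiparticle Bloch functions diagonalize the pair propagator, and the growing modes are the zeros of one explicit harmonic function. At zero temperature we obtain the core-mode dispersion and the growth rates in closed form. We prove that the train is then dynamically stable if and only if each soliton holds one unpaired fermion. At nonzero temperature it is stable if and only if two quasiparticle integrals are at most one, and commensurate filling is no longer sufficient. Stable trains exist exactly at temperatures below the tricritical value $T^*\approx0.56\,T_c$.

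---

A pattern imprinted on an isolated many-body system need not minimize any thermodynamic potential, so its survival is a question of dynamics. A basic example is a periodic train of solitons in a medium of fermions. Exact stationary trains are known for Peierls chains [1], for superconductors in the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase [2], and for the Gross-Neveu model [3]. Their fluctuations are less well understood. The modes of equilibrium FFLO states have been computed numerically [4], and their long-wavelength stiffnesses analytically [5]. Exact results cover small oscillations of an integrable Peierls chain [6], Bethe-ansatz excitations of the dense Gross-Neveu ground state [7], and the motion of finitely many solitons on a uniform background [8]. For trains of arbitrary spacing and polarization, the most complete study we know is that of Dutta and Mueller [9], who solved the zero-temperature mode equation numerically. Here we solve that equation analytically, at any temperature.

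Reference [9] found gapped "core" modes and an instability, each with an unexplained degeneracy between amplitude and phase. The instability vanished when the number $n_s$ of unpaired fermions per soliton reached one. This observation underlies a proposal for engineering FFLO states [10].

We derive the degeneracy from a single operator identity, which also gives the dispersions. We then classify all growing modes. At zero temperature this proves the stability observed in [9] and yields the growth rate at every other filling. At nonzero temperature it gives a necessary and sufficient condition for stability, and the highest temperature at which any train can satisfy it.

Our method adapts the squared-eigenfunction technique for integrable wave equations, which has been applied to bosonic trains [11], to a nonlocal fermionic kernel. We also use the algebraic resolvent of the train [12], an infinitesimal Darboux transformation [13], and variation-diminishing convolutions [14]. For uniform superfluids, reading off the dynamics from the complex roots of a spectral function is an established idea [15]. All derivations are in the Supplemental Material.

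We use the model of [9], namely the self-consistent Bogoliubov-de Gennes equations in the Andreev approximation. We set $\hbar$, $k_B$ and the Fermi velocity to one, and write $D=-i\partial_x$. Right-moving quasiparticles $\psi=(u,v)^T$ have the Hamiltonian

$$H=\sigma_zD+\Delta(x)\sigma_x,\qquad \Delta(x)=\Delta_1k_1\,\mathrm{sn}(\Delta_1x,k_1).\tag{1}$$

Here $0<k_1<1$, $\Delta_1=2k_0K(k_1)/\pi$, and the soliton spacing is $\ell=\pi/k_0$. The spectrum consists of the bands $|\epsilon|\le\epsilon_-$ and $|\epsilon|\ge\epsilon_+$, with $\epsilon_\pm=\Delta_1(1\pm k_1)/2$. The occupations are $n(\epsilon)=[e^{(\epsilon+h)/T}+1]^{-1}$, where $h\ge0$ sets the polarization. On the energy plane cut along the two gaps, we let $k(E)$ be the extended-zone quasimomentum and define

$$s(E)=\sqrt{\frac{E^2-\epsilon_-^2}{E^2-\epsilon_+^2}}\quad(\mathrm{Re}\,s>0),\qquad y(E)=(E^2-\epsilon_+^2)\,s(E).\tag{2}$$

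Amplitude and phase fluctuations of frequency $\Omega$ obey $\mathcal K_a\delta_a=0$ and $\mathcal K_p\delta_p=0$. In operator form, the kernels derived in [9] are

$$\mathcal K_{a,p}(\Omega)\,\delta=\frac{\delta}{|g|}-\sum_{|\epsilon_j|<\epsilon_c}n(\epsilon_j)\sum_\pm\psi_j^\dagger\,\Gamma\,(H-\epsilon_j\mp\Omega)^{-1}\,\Gamma\,\delta\,\psi_j,\tag{3}$$

with $\Gamma=\sigma_x$ for the amplitude and $\Gamma=\sigma_y$ for the phase. We fix the coupling $g$ by the gap equation and send the cutoff $\epsilon_c$ to infinity. A mode of real wave vector $q$ is a smooth nonzero solution with $\delta(x+\ell)=-e^{iq\ell}\delta(x)$. As in [9], real frequencies are approached from above, and the train is *dynamically stable* if no mode has $\mathrm{Im}\,\Omega\neq0$.

Take Bloch solutions of (1) with complex energies $E_1,E_2$ and quasimomenta $k(E_1),k(E_2)$, and form the pair functions

$$a=u_1u_2-v_1v_2,\qquad p=u_1u_2+v_1v_2.\tag{4}$$

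Assign to them

$$\Omega=E_1-E_2,\qquad q=k(E_1)+k(E_2)-k_0.\tag{5}$$

For real $q$ and nonreal $\Omega$, our basic identity is

$$\mathcal K_a\,a=\frac{\Lambda(E_1)+\Lambda(E_2)}{4\pi}\,p,\qquad \mathcal K_p\,p=\frac{\Lambda(E_1)+\Lambda(E_2)}{4\pi}\,a,\tag{6}$$

where

$$\Lambda(E)=2y(E)\int_{\rm bands}\frac{n(\epsilon)\,\epsilon\,d\epsilon}{y(\epsilon)(\epsilon^2-E^2)}.\tag{7}$$

Each solution of $\Lambda(E_1)+\Lambda(E_2)=0$ therefore gives both an amplitude mode and a phase mode. Moreover $Dp=(E_1+E_2)a$, which explains the relation $\delta_a\propto\delta_p'$ noticed in [9].

At $\Omega=i\eta$ with $\eta>0$, the pairs $(E_1,E_2)=(E,\bar E)$ form a complete set. They give the full propagators,

$$\mathcal K_a^{-1}=\sum_E\frac{2\pi}{\mathrm{Re}\,\Lambda(E)}\frac{|a_E\rangle\langle a_E|}{\langle a_E|p_E\rangle},\qquad \mathcal K_p^{-1}=\sum_E\frac{2\pi}{\mathrm{Re}\,\Lambda(E)}\frac{|p_E\rangle\langle p_E|}{\langle a_E|p_E\rangle}.\tag{8}$$

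The sums run over the points with $\mathrm{Im}\,E=\eta/2$ and $2\,\mathrm{Re}\,k(E)-k_0\equiv q\pmod{2k_0}$. We also show that every mode has real $\Omega^2$. Hence *the growing modes correspond exactly to the zeros of $\mathrm{Re}\,\Lambda$ in the upper half plane, and they grow at the rate $2\,\mathrm{Im}\,E$.* This harmonic function is

$$\mathrm{Re}\,\Lambda(E)=\ln\left|\frac{1+s(E)}{1-s(E)}\right|-\int_{\rm bands}d\epsilon\;w(\epsilon-h)\ln\left|\frac{s(\epsilon)+s(E)}{s(\epsilon)-s(E)}\right|,\tag{9}$$

with $w(x)=[4T\cosh^2(x/2T)]^{-1}$.

At $T=0$ the commensurate train ($n_s=1$) has $h$ in the gap. The integral in (9) then vanishes and $\mathrm{Re}\,\Lambda>0$. At any other filling $h$ lies inside a band, and the zeros form a Cassini oval,

$$|E^2-h^2|=r,\qquad r=\sqrt{(h^2-\epsilon_-^2)(h^2-\epsilon_+^2)}.\tag{10}$$

Thus *at zero temperature the train is stable if and only if $n_s=1$*. The top of the oval gives the largest growth rate,

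$$\eta_{\max}=\begin{cases}2\sqrt{r-h^2},& r\ge2h^2,\\ r/h,& r\le 2h^2.\end{cases}\tag{11}$$

At $h=0$ this reduces to the value $2\sqrt{\epsilon_+\epsilon_-}$ reported in [9].

For $T=0$ and $n_s\ne1$, twofold degenerate modes of real frequency follow from (5) with real energies satisfying

$$s(E_1)\,s(E_2)=s(h)\tag{12}$$

in the following ranges.

| Filling | Energies | Branch |
|---|---|---|
| $n_s<1$ | $E_1>\epsilon_+$, $\;h<E_2<\epsilon_-$ | Core mode, from $\Omega=\epsilon_+-\epsilon_-$ at $q=0$ out to large $q$ |
| $n_s>1$ | $\epsilon_+<E_1<h$, $\;\lvert E_2\rvert<\epsilon_-$ | Core mode, ending at $\Omega=\Delta_1$, $\lvert q\rvert=k_0$ |
| $n_s>1$ | $E_1>E_2>h$ | Stable continuation of the growing mode to large $q$ |
| $n_s<1$, $r<h^2$ | $\lvert E_2\rvert<E_1<h$ | Stable continuation of the growing mode, ending at $\Omega=2\sqrt{h^2-r}$, $\lvert q\rvert=k_0$ |

The first three have the endpoints and extent described in [9]. The fourth is not discussed there. For the balanced train, the core mode is simply

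$$\Omega=E-\frac{\epsilon_+\epsilon_-}{E},\qquad q=k(E)+k\!\left(\frac{\epsilon_+\epsilon_-}{E}\right)-k_0,\qquad E>\epsilon_+.\tag{13}$$

The same identity proves the law $\Omega=2\epsilon(q/2)$ for the elastic and Higgs modes, which [9] inferred from numerics, and extends it to all temperatures.

For $T>0$, positivity of (9) in the whole half plane is decided at the two band edges. *The train is dynamically stable if and only if*

$$Y_+\le1\ \text{ and }\ Y_-\le1,\qquad Y_\pm=\int_{\rm bands}\frac{d\epsilon}{4T\cosh^2\frac{\epsilon-h}{2T}}\sqrt{\frac{\epsilon^2-\epsilon_\mp^2}{\epsilon^2-\epsilon_\pm^2}}.\tag{14}$$

These integrals generalize the Yosida function [16]. For each profile and temperature, (14) holds on an interval $h_-\le h\le h_+$ of positive length. Commensurability does not guarantee it. At any fixed $T>0$ and $k_0$, trains with $n_s=1$ and small enough amplitude have $Y_->1$ and are unstable.

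Finally, let $T_c$ be the transition temperature of the balanced uniform gas at the same coupling. The equilibrium FFLO phase is known to end at the tricritical point, where $h/T\approx1.91$ and $T=T^*\approx0.56\,T_c$ [2,3,17]. We find that imprinting cannot extend this range. *Every stable train has $T<T^*$, whatever its spacing and polarization, and stable trains exist at every $T<T^*$.*

These results apply equally to the large-$N$ Gross-Neveu crystal, with $h$ as the chemical potential. There $\mathcal K_a^{-1}$ is, up to normalization, the scalar propagator needed for $1/N$ corrections. Our statements concern linear, collisionless stability within the Andreev approximation, and do not address nonlinear evolution or quantum fluctuations. The list of growing modes is complete. The real-frequency branches are exact, but we do not prove that no others exist apart from the phonon already derived in [9].

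---

# Supplemental Material

## I. Stationary train and its spectral density

This section collects known properties of the train [1–3,9,12]. With $C=(\epsilon_+^2+\epsilon_-^2)/2$, the profile satisfies

$$\Delta''=2\Delta^3-4C\Delta,\qquad \Delta'^2=\Delta^4-4C\Delta^2+(\epsilon_+^2-\epsilon_-^2)^2.\tag{S1}$$

The equation $H\psi=E\psi$ reads $D\psi=A(E)\psi$, where $A(E)=\sigma_z(E-\Delta\sigma_x)$. By (S1), the matrix

$$G(E)=\left(E^2-C+\tfrac12\Delta^2\right)\sigma_z-iE\Delta\,\sigma_y+\tfrac i2\Delta'\sigma_x\tag{S2}$$

obeys $DG=[A,G]$ and $G^2=y(E)^2$. It also obeys $G(E)^T=G(-E)$.

Away from the band edges, the two Bloch solutions are eigenvectors of $G$ with eigenvalues $\pm y(E)$. The one with $+y$ satisfies $\sigma_z\psi(x+\ell)=e^{ik(E)\ell}\psi(x)$, where

$$k(E)=\int_0^E\frac{\epsilon^2-\epsilon_g^2}{y(\epsilon)}\,d\epsilon,\qquad \epsilon_-<\epsilon_g<\epsilon_+.\tag{S3}$$

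Here $\epsilon_g^2$ is the spatial average of $C-\Delta^2/2$. The other solution has the multiplier $-e^{-ik(E)\ell}$. The map $(u,v)\to(-v,u)$ reverses both $E$ and the eigenvalue of $G$.

For $\mathrm{Im}\,E\gtrless0$, the resolvent of $H$ at coincident points (averaged over its jump) is $\pm iG\sigma_z/2y$. On the bands, therefore,

$$\sum_j\delta(\epsilon-\epsilon_j)\,\psi_j(x)\psi_j^\dagger(x)=\frac{G(\epsilon)\sigma_z}{2\pi y(\epsilon)}.\tag{S4}$$

The gap equation $\Delta=g\sum_jn(\epsilon_j)\psi_j^\dagger\sigma_x\psi_j$ becomes

$$\frac1{|g|}=-\int\frac{n(\epsilon)\,\epsilon\,d\epsilon}{\pi y(\epsilon)}.\tag{S5}$$

In (S5) and in Sec. II, integrals run over band energies with $|\epsilon|<\epsilon_c$.

## II. Action of the kernels on pair functions

Here we prove (6). Let $\psi_i$ be solutions at nonreal energies $E_i$, with $G(E_i)\psi_i=y_i\psi_i$. We allow either sign in $y_i=\pm y(E_i)$, and set $\Lambda_i=\pm\Lambda(E_i)$ accordingly. Put $\lambda=E_1+E_2$, $\Omega=E_1-E_2$, and

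$$X=2\begin{pmatrix}u_1\\v_1\end{pmatrix}\begin{pmatrix}-v_2&u_2\end{pmatrix}=X_0+X_z\sigma_z+a\,\sigma_x+ip\,\sigma_y.$$

We assume that $X$ is bounded and $\Omega$ is nonreal. Since $A$ and $G$ are traceless,

$$DX=A(E_1)X-XA(E_2),\qquad G(E_1)X=y_1X,\qquad XG(E_2)=-y_2X.\tag{S6}$$

In components, the differential equation is

$$DX_0=\Omega X_z,\quad DX_z=\Omega X_0-2\Delta a,\quad Da=\lambda p+2\Delta X_z,\quad Dp=\lambda a.\tag{S7}$$

If $H\psi=\epsilon\psi$, then (S6) gives $HX\psi=E_1X\psi+(\epsilon-E_2)\sigma_zX\sigma_z\psi$. Let $X_\perp=a\sigma_x+ip\sigma_y=\frac12(X-\sigma_zX\sigma_z)$. It follows that

$$(H-\epsilon-\Omega)^{-1}X_\perp\psi=-\frac{X\psi}{2(\epsilon-E_2)}.\tag{S8}$$

This gives the response of every quasiparticle to the perturbation $X_\perp$.

To separate amplitude from phase, we use the symmetries $(\lambda,p)\to(\tau\lambda,\tau p)$ and $(\Omega,X_0)\to(\mu\Omega,\mu X_0)$ of (S7), with $\tau,\mu=\pm$. They produce four solutions $X^{\tau\mu}$. Each obeys (S8) with $\Omega$ replaced by $\mu\Omega$ and $E_2$ by $e=(\tau\lambda-\mu\Omega)/2$. Each also obeys $X^{\tau\mu}G(e)=\zeta X^{\tau\mu}$, as one sees by taking transposes and adjugates in (S6):

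| $\tau\mu$ | $X^{\tau\mu}$ | $e$ | $\zeta$ |
|---|---|---|---|
| $++$ | $X$ | $E_2$ | $-y_2$ |
| $-+$ | $X^T$ | $-E_1$ | $y_1$ |
| $+-$ | $X-\mathrm{tr}X$ | $E_1$ | $-y_1$ |
| $--$ | $X^T-\mathrm{tr}X$ | $-E_2$ | $y_2$ |

From (S2), $[G(\epsilon)-G(e)]\sigma_z=(\epsilon-e)(\epsilon+e+\Delta\sigma_x)$. Combining this with (S4) and (S8), we obtain

$$\begin{aligned}I_\Gamma^{\tau\mu}&\equiv\sum_jn(\epsilon_j)\,\psi_j^\dagger\Gamma(H-\epsilon_j-\mu\Omega)^{-1}X_\perp^{\tau\mu}\psi_j\\&=-\int\frac{n\,d\epsilon}{4\pi y}\left\{\frac{\zeta\,\mathrm{tr}(\Gamma X^{\tau\mu}\sigma_z)}{\epsilon-e}+\mathrm{tr}\big[\Gamma X^{\tau\mu}(\epsilon+e+\Delta\sigma_x)\big]\right\}.\end{aligned}\tag{S9}$$

The expression in braces equals

$$-\frac{2\tau\zeta\,p}{\epsilon-e}+2(\epsilon+e)a+2\mu\Delta X_0\qquad(\Gamma=\sigma_x),$$

$$-\frac{2i\zeta\,a}{\epsilon-e}+2i\tau(\epsilon+e)p+2i\Delta X_z\qquad(\Gamma=\sigma_y).$$

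The quasiparticle sum in (3) is $\frac12\sum_{\tau\mu}I^{\tau\mu}_{\sigma_x}$ for $\delta_a=a$, and $\frac1{2i}\sum_{\tau\mu}\tau I^{\tau\mu}_{\sigma_y}$ for $\delta_p=p$. In both sums the terms proportional to $e$, $X_0$ and $X_z$ cancel. By (S5), the terms proportional to $\epsilon$ give exactly $\delta/|g|$, which cancels the first term of (3). The pole terms combine through

$$\sum_{\tau\mu}\frac{\tau\zeta}{\epsilon-e}=-2\epsilon\left[\frac{y_1}{\epsilon^2-E_1^2}+\frac{y_2}{\epsilon^2-E_2^2}\right].$$

What remains is

$$\mathcal K_a\,a=\frac{\Lambda_1+\Lambda_2}{4\pi}\,p,\qquad\mathcal K_p\,p=\frac{\Lambda_1+\Lambda_2}{4\pi}\,a.\tag{S10}$$

This holds at every cutoff, and the integral (7) converges absolutely as $\epsilon_c\to\infty$. When both signs are positive, $a$ and $p$ acquire the factor $e^{i[k(E_1)+k(E_2)]\ell}$ under $x\to x+\ell$. This gives the wave vector in (5).

## III. Completeness at imaginary frequency

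Here we derive (8). Fix $\Omega=i\eta$ with $\eta>0$, fix a real $q$, and work in the $L^2$ space of functions with that wave vector. Define

$$W=(D^2+\eta^2)^{-1},\qquad B=D+4\Delta WD\Delta,\qquad N=1+2\Delta W\Delta.$$

The operator $N$ is bounded and $N\ge1$. The first two equations in (S7) give $X_0=-2\Omega W\Delta a$ and $X_z=-2WD\Delta a$. Hence (S7) is equivalent to

$$Ba=\lambda p,\qquad Dp=\lambda a.\tag{S11}$$

We first show that $NDB$ is symmetric. Expanding,

$$NDB=D^2+2\Delta W\Delta D^2+4D\Delta DW\Delta+8\Delta W(\Delta D\Delta D)W\Delta.$$

We have $\Delta D\Delta D-D\Delta D\Delta=\frac12[\Delta^2,D^2]$ and $W[\Delta^2,D^2]W=[W,\Delta^2]$. Therefore $NDB-(NDB)^\dagger=Z-Z^\dagger$, where

$$Z=(4D\Delta D-2D^2\Delta-4\Delta^3)W\Delta=(2\Delta D^2+2\Delta''-4\Delta^3)W\Delta.$$

By (S1), $Z=\Delta(2D^2-8C)W\Delta$, which is Hermitian.

Since $DB-D^2$ is bounded, $DB$ is self-adjoint with compact resolvent in the inner product $\langle\cdot|N|\cdot\rangle$. It therefore has a complete set of eigenfunctions $a$, with real eigenvalues $\lambda^2$. For $\lambda\ne0$, each yields a bounded solution of (S7) through $p=Ba/\lambda$. The solution space of (S7) is spanned by the four pair functions with signs $(\pm,\pm)$, at energies $E_{1,2}=(\lambda\pm i\eta)/2$. There are three cases.

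*Imaginary $\lambda\neq0$.* Both energies lie on the imaginary axis, and $|E_1|\ne|E_2|$. By (S3), $\mathrm{Im}\,k$ is odd and strictly increasing along that axis. All four solutions are then unbounded, so this case does not occur.

*Real $\lambda\ne0$.* Now $E_1=E$ and $E_2=\bar E$. Only the sign choices $(+,+)$ and $(-,-)$ are bounded. We call the first $(a_E,p_E)$. By the map $(u,v)\to(-v,u)$, the second is proportional to $(a_{-\bar E},-p_{-\bar E})$.

The $\sigma_y$ component of $G(E_1)X+XG(E_2)=(y_1-y_2)X$ reads $\lambda(\Omega a-\Delta X_0)=(y_1-y_2)p$. Thus

$$Na_E=\rho_E\,p_E,\qquad\rho_E=\frac{\mathrm{Im}\,y(E)}{\mathrm{Im}\,E^2}>0.\tag{S12}$$

Positivity holds because $y$, as a function of $E^2$, preserves the upper half plane. By continuity, (S12) extends to $\lambda=0$, with $\rho=dy/d(E^2)>0$.

*$\lambda=0$.* Here $Ba$ is a constant $c$, which can be nonzero only if $q\equiv k_0$. In that sector the pair function at $E=i\eta/2$ has $Ba_E=0$ and constant $p_E$, so (S12) gives $\langle a_E|1\rangle\ne0$. Then $c\langle a_E|1\rangle=\langle Ba_E|a\rangle=0$ forces $c=0$. Hence $(a,0)$ solves (S11), and $a$ is again a combination of bounded pair functions.

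The $a_E$ thus form an $N$-orthogonal basis. For the degenerate pair $E$ and $-\bar E$, orthogonality holds because $DN$ is symmetric in this inner product and $DNa_E=\rho_E\lambda\,a_E$. By (S12), the $p_E$ form the dual basis. Since $\Lambda(\bar E)=\overline{\Lambda(E)}$, (S10) becomes

$$N^{-1}\mathcal K_a\,a_E=\frac{\mathrm{Re}\,\Lambda(E)}{2\pi\rho_E}\,a_E,\qquad N\mathcal K_p\,p_E=\frac{\rho_E\,\mathrm{Re}\,\Lambda(E)}{2\pi}\,p_E.\tag{S13}$$

At finite cutoff the kernels are bounded, so (S13) determines them. On the line $\mathrm{Im}\,E=\eta/2$, the factors $\rho_E^{\pm1}$ are bounded, and $|\Lambda|$ grows at most polynomially, uniformly in the cutoff. The expansion coefficients of a smooth function decay faster than any power of $\lambda$. We may therefore remove the cutoff term by term.

It follows that the null spaces are spanned by the pair functions with $\mathrm{Re}\,\Lambda(E)=0$. When there are none, (8) holds.

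## IV. Location of the growing modes

Here we derive (9) and show that $\Omega^2$ is real. Let $m(\epsilon)=n(-\epsilon)-n(\epsilon)$. Then $m(0)=0$, $m(\infty)=1$, and $m'(\epsilon)=w(\epsilon-h)+w(\epsilon+h)$. Writing $s=s(E)$ and $\tilde s=s(\epsilon)$, one finds from (2) that

$$\frac{y(E)\,d(\epsilon^2)}{y(\epsilon)(\epsilon^2-E^2)}=\frac{2s\,d\tilde s}{\tilde s^2-s^2},\qquad\text{so}\qquad\Lambda(E)=\int_{{\rm bands},\,\epsilon>0}m\;d\ln\frac{\tilde s+s}{\tilde s-s}.$$

The real part of the logarithm vanishes at the gap edges, where $\tilde s=0$ or $\infty$. Integration by parts then gives (9). As $|E|\to\infty$, the first term of (9) diverges while the integral stays bounded, so $\mathrm{Re}\,\Lambda\to+\infty$. By (S13), $\mathcal K(i\eta)$ is positive definite for large $\eta$.

Now let $\delta$ be smooth and $\Omega$ nonreal. Put $M_{j'j}=\langle\psi_{j'}|\Gamma\delta|\psi_j\rangle$ and $\omega=\epsilon_{j'}-\epsilon_j$. With sums taken per unit length, (3) gives

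$$\langle\delta|\mathcal K(i\eta)-\mathcal K(\Omega)|\delta\rangle=\sum_{jj'}2n(\epsilon_j)\,\omega\,|M_{j'j}|^2\left[\frac1{\omega^2-\Omega^2}-\frac1{\omega^2+\eta^2}\right].\tag{S14}$$

Because $\Gamma$ anticommutes with $\sigma_z$, the anticommutator $\{H,\Gamma\delta\}$ is bounded. Hence $\sum_{j'}[1+(\epsilon_j+\epsilon_{j'})^2]|M_{j'j}|^2$ is bounded uniformly in $j$. The terms of (S14) with a given $j$ therefore add up to $O(\epsilon_j^{-2})$, and the sum converges absolutely without a cutoff.

We may thus symmetrize in $j$ and $j'$, using the antiunitary symmetry $(u,v)\to(v^*,u^*)$ of $H$ and $\Gamma$. This replaces $2n(\epsilon_j)\omega$ by $[n(\epsilon_j)-n(\epsilon_{j'})]\omega\ge0$.

Suppose that $\mathcal K(\Omega)\delta=0$ and $\mathrm{Im}\,\Omega^2\ne0$. The left side of (S14) is real, while the imaginary parts of all terms on the right have the same sign. Every term must then vanish, so $\langle\delta|\mathcal K(i\eta)|\delta\rangle=0$ for all $\eta$. This forces $\delta=0$.

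All growing modes therefore have imaginary frequency and are those found in Sec. III. Since $\mathrm{Re}\,\Lambda$ is positive at infinity,

$$\text{the train is stable}\iff\mathrm{Re}\,\Lambda(E)>0\ \text{ whenever }\mathrm{Im}\,E>0.\tag{S15}$$

## V. Explicit growth rates and dispersions

Here we derive (10)–(13) and the elastic and Higgs dispersion. For $T=0$ and $h$ inside a band, write $s_h=s(h)\neq1$. Equation (9) becomes

$$\mathrm{Re}\,\Lambda=\ln\left|\frac{(1+s)(s_h-s)}{(1-s)(s_h+s)}\right|.\tag{S16}$$

The squared moduli of the numerator and denominator differ by $4(1-s_h)(|s|^2-s_h)\,\mathrm{Re}\,s$. The zeros therefore satisfy $|E^2-\epsilon_-^2|=s_h|E^2-\epsilon_+^2|$. In the $E^2$ plane this is a circle with center $h^2$ and radius $r$, which is (10).

For $E=\alpha+i\beta$, the oval is

$$(\alpha^2+\beta^2-h^2)^2+4h^2\beta^2=r^2.$$

If $r\le2h^2$, the largest $\beta$ is $r/2h$, reached where the first bracket vanishes. Otherwise it is $\sqrt{r-h^2}$, reached at $\alpha=0$. This proves (11).

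A real frequency $\omega$ is a mode if there are functions $\delta_\nu\to\delta\ne0$, of fixed wave vector, such that $\mathcal K(\omega+i\nu)\delta_\nu\to0$ as $\nu\to0^+$. Take real $E_1>E_2$ inside the bands, different from $\pm h$. Since $k'>0$ there, (5) can be solved at fixed $q$ for $\Omega=E_1-E_2+i\nu$. The solution has $\mathrm{Im}\,E_1>0>\mathrm{Im}\,E_2$. From (7),

$$\Lambda(E\pm i0)=\mathrm{Re}\,\Lambda(E)\mp i\pi m(E).$$

The right sides of (6) thus tend to zero when

$$m(E_1)=m(E_2),\qquad\mathrm{Re}\,\Lambda(E_1)+\mathrm{Re}\,\Lambda(E_2)=0.$$

The first condition holds in each row of the table in the main text. The second follows from (12), because (S16) changes sign under $s\to s_h/s$. At $h=0$ we have $s_h=\epsilon_-/\epsilon_+$, and (12) reduces to $E_1E_2=\epsilon_+\epsilon_-$. This gives (13).

The elastic and Higgs modes can be treated at any temperature. Let $E>0$ lie inside a band, with $E\ne h$ if $T=0$. Take Bloch solutions $(u_\pm,v_\pm)$ at the energies $E_\pm=E+i\nu/2\pm\xi$, and choose $\xi$ so that

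$$k(E_+)+k(E_-)=2k(E).$$

At $\nu=0$ the left side is not constant in $\xi$, since the branch points of $k$ are not symmetric about $E$. Hurwitz's theorem then provides a solution with $\xi\to0$ as $\nu\to0$.

Apply (S10) to $\psi_1=(u_+,v_+)^T$ and $\psi_2=(-v_-,u_-)^T$. This pair has $\Omega=2E+i\nu$ and $q=2k(E)$. As $\nu\to0$ we get $a\to-2uv$ and $p\to0$, while $\Lambda_{1,2}$ stay bounded. Hence $uv$ is an amplitude mode with $\Omega=2\epsilon(q/2)$.

## VI. Stability criterion at nonzero temperature

Here we show that (S15) is equivalent to (14) for $T>0$.

### A. Necessity

Let $E$ approach a band edge along the curve $\arg s=-\pi/4$. Dominated convergence in (9) gives

$$\mathrm{Re}\,\Lambda=\begin{cases}2(1-Y_-)\,\mathrm{Re}\,s+o(|s|),&E\to\epsilon_-,\\2(1-Y_+)\,\mathrm{Re}\,s^{-1}+o(|s|^{-1}),&E\to\epsilon_+.\end{cases}$$

If either $Y_\pm$ exceeds one, (S15) fails.

### B. Sign changes under thermal averaging

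Let $f$ be analytic in the upper half plane, with $f(-\bar z)=\overline{f(z)}$ and $f=O(z^{-2})$ at infinity. Write its boundary value as $\phi-i\chi$. For the functions used below, the average $\hat f(z)=\int w(x)f(z+x)\,dx$ has the same properties and is smooth up to the real axis. Its boundary value $\hat\phi-i\hat\chi$ is given by

$$\hat\phi(h)=\int_0^\infty w_+(h,x)\phi(x)\,dx,\qquad\hat\chi(h)=\int_0^\infty w_-(h,x)\chi(x)\,dx,$$

where $w_\pm(h,x)=w(h-x)\pm w(h+x)$. With $c_x=\cosh(x/T)$,

$$w_+=\frac{1+c_hc_x}{T(c_h+c_x)^2},\qquad w_-=\frac{\sinh(h/T)\sinh(x/T)}{T(c_h+c_x)^2}.$$

Both satisfy $\partial_h\partial_x\ln w_\pm>0$ for $h,x>0$. Hence $w_\pm(h,x)/w_\pm(h,x_1)$ increases with $h$ if $x>x_1$, and decreases if $x<x_1$.

Call a nonzero function on $x>0$ *rising* if it is $\le0$ below some $x_1>0$ and $\ge0$ above it. If $\phi$ is rising, then $\hat\phi(h)/w_+(h,x_1)$ is strictly increasing. So $\hat\phi$ has at most one zero, where it passes from negative to positive. The same holds for $\chi$ and $\hat\chi$.

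Cauchy's theorem gives $\int_0^\infty\hat\phi\,dx=0$ and the Kramers-Kronig relations

$$\hat\chi(h)=\frac{2h}\pi\,\mathrm P\!\!\int_0^\infty\frac{\hat\phi(x)\,dx}{x^2-h^2},\qquad\hat\phi(h)=-\frac2\pi\,\mathrm P\!\!\int_0^\infty\frac{x\,\hat\chi(x)\,dx}{x^2-h^2}.$$

When the numerator changes sign only at the pole, the integrand has a fixed sign. This gives two facts.

**(i)** If $\phi$ is rising, then $\hat\phi$ has exactly one zero $x_0>0$, and $\hat\chi(x_0)>0$.

**(ii)** If $\hat\chi$ is negative on $(0,h)$ and positive on $(h,\infty)$, then $\hat\phi(h)<0$. This applies whenever $\chi$ is rising and $\hat\chi(h)=0$ at some $h>0$.

### C. The stability window

Take $f_\pm(z)=s(z)^{\pm1}-1$, so that $\hat\phi_\pm=Y_\pm-1$. For $x>0$, the function $s(x)$ behaves as follows.

- Across the lower band it falls from $\epsilon_-/\epsilon_+$ to $0$.
- In the gap $s=-i|s|$, with $|s|$ increasing from $0$ to $\infty$.
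- Across the upper band it falls from $\infty$ to $1$.

Thus $\phi_+$ and $-\phi_-$ are rising. Also $\chi_\pm=\pm|s|^{\pm1}$ in the gap, and $\chi_\pm=0$ elsewhere.

By (i), there are numbers $h_\pm>0$ such that $Y_+\le1$ exactly when $h\le h_+$, and $Y_-\le1$ exactly when $h\ge h_-$. The function $\chi_++\gamma\chi_-$ is rising for every $\gamma>0$. Choose $\gamma$ so that its average vanishes at $h_+$. Then (ii) gives $Y_-(h_+)<1$, and so $h_-<h_+$.

### D. Sufficiency

Assume $Y_\pm\le1$, which implies $h>0$. The function $\mathrm{Re}\,\Lambda$ is continuous up to the real axis, even along it, zero in the gaps, and positive at infinity. By the minimum principle, it suffices to prove $\mathrm{Re}\,\Lambda(E)\ge0$ for $E>0$ inside a band.

Use the upper signs below for $E>\epsilon_+$ and the lower signs for $E<\epsilon_-$. Set $S(z)=s(z)^{\pm1}$ and $b=S(E)>1$, and define

$$f_\gamma(z)=\ln\frac{b+S(z)}{b-S(z)}-\ln\frac{b+1}{b-1}-\gamma f_\pm(z),\qquad\gamma\ge\gamma_0\equiv2/b.$$

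In the upper half plane $S$ is real only on the imaginary axis, where $0<S<b$. So $f_\gamma$ is analytic there. By (9),

$$\hat\phi_\gamma(h)=-\mathrm{Re}\,\Lambda(E)+\gamma(1-Y_\pm).\tag{S17}$$

We need two sign patterns. First, $\chi_\gamma$ equals $\pm\pi$ between $E$ and $\epsilon_\pm$, equals $\pm[2\arctan(|S|/b)-\gamma|S|]$ in the gap, and vanishes elsewhere. The bracket is negative, so $\chi_\gamma$ is rising for both choices of sign.

Second, $\phi_{\gamma_0}=F(\mathrm{Re}\,S)-F(1)$, where

$$F(t)=\ln\left|\frac{b+t}{b-t}\right|-\frac{2t}b.$$

This function increases on $[0,b)$ and decreases from $+\infty$ to $-\infty$ on $(b,\infty)$. Hence $\phi_{\gamma_0}>0$ exactly where $1<\mathrm{Re}\,S<t_1$, for some $t_1>b$. From the behavior of $s$ listed above, $\pm\phi_{\gamma_0}$ is rising.

Suppose now that $\mathrm{Re}\,\Lambda(E)<0$. By (S17), $\hat\phi_\gamma(h)>0$ for every $\gamma\ge\gamma_0$. Apply (i) to $\pm f_{\gamma_0}$, and let $x_0$ be the zero it provides. Then $\pm(h-x_0)>0$ and $\pm\hat\chi_{\gamma_0}(x_0)>0$. Since $\chi_{\gamma_0}$ is rising, it follows that $\pm\hat\chi_{\gamma_0}(h)>0$.

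We also have $\pm\hat\chi_\pm(h)>0$, so some $\gamma>\gamma_0$ makes $\hat\chi_\gamma(h)=0$. For this $\gamma$, (ii) gives $\hat\phi_\gamma(h)<0$. This contradiction proves (14).

## VII. Highest temperature of a stable train

Here we combine (14) with the gap equation. Define

$$R(x)=\int w(x-x')\ln|x'|\,dx'=\ln(2\pi T)+\mathrm{Re}\,\Psi\!\left(\tfrac12+\tfrac{ix}{2\pi T}\right),$$

$$\Phi(h,t)=R(h+\sqrt t)+R(h-\sqrt t),$$

where $\Psi$ is the digamma function. The function $R$ is even, with $R'>0$ for $x>0$. We have

$$-R''(h)=\int_0^\infty\frac{w_+(h,x)-w_+(h,0)}{x^2}\,dx.$$

Divided by $w_+(h,0)$, this is increasing in $h$. So $R''$ changes sign only once for $h>0$, from positive to negative. Its zero is the standard tricritical field $h^*\approx1.91\,T$, and the tricritical temperature is given by $\ln(T^*/T_c)=R(0)-R(h^*)$ [2,3,17].

For $t\ge0$, the function $f_t=1/(z^2-t)$ has $\hat\phi_t=-\partial_t\Phi$ and $\hat\chi_t(h)=\pi w_-(h,\sqrt t)/2\sqrt t$. In particular $\hat\phi_0=-R''$. Cauchy's formula expresses $f_\pm$ as superpositions of the $f_t$, and gives

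$$Y_\pm-1=\mp\frac1\pi\int_{\epsilon_-^2}^{\epsilon_+^2}|s(\sqrt t)|^{\pm1}\,\partial_t\Phi(h,t)\,dt.\tag{S18}$$

For $t>0$, the ratio $\hat\chi_t(x)/\hat\chi_0(x)\propto[(c_x+1)/(c_x+c_{\sqrt t})]^2$ is strictly increasing in $x$. Let $\gamma>0$ be its value at $x=h$, and apply (ii) to $f_t-\gamma f_0$. This gives $\partial_t\Phi>\gamma R''(h)$, so

$$\partial_t\Phi(h,t)>0\qquad\text{for }t>0,\ 0<h\le h^*.\tag{S19}$$

By (S18), $Y_->1$ in this range. A stable train must therefore have $h>h^*$.

Let $\langle\cdot\rangle$ denote the average over $\epsilon_-^2<t<\epsilon_+^2$ with weight $1/\big(\pi\sqrt{(t-\epsilon_-^2)(\epsilon_+^2-t)}\big)$. The function $\langle\ln|\epsilon^2-t|\rangle$ is constant in the gap, and its derivative with respect to $\epsilon^2$ is $1/y(\epsilon)$ on the bands. Integrating (S5) by parts at large cutoff therefore gives $2\pi/|g|=\ln\epsilon_c^2-\langle\Phi\rangle$. The same equation with $h=\epsilon_\pm=0$ defines $T_c$. Subtracting the two,

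$$\ln(T/T_c)=R(0)-\tfrac12\langle\Phi(h,t)\rangle.\tag{S20}$$

We claim that $\Phi(h,t)>2R(h^*)$ whenever $h>h^*$. If $\sqrt t\le h^*$, the monotonicity of $R$ and (S19) give

$$\Phi(h,t)>\Phi(h^*,t)\ge\Phi(h^*,0)=2R(h^*).$$

If $\sqrt t>h^*$, they give

$$\Phi(h,t)>R(2h^*)+R(0)=\Phi(h^*,h^{*2})>2R(h^*).$$

By (S20), every stable train has $T<T^*$.

For the converse, fix $k_1$, vary $\Delta_1/T$, and choose $h=h_+$. These trains are stable by Sec. VI, and (S20) assigns to them a continuously varying $T/T_c$. As $\Delta_1/T\to0$, (S18) shows that $Y_+-1$ takes the sign of $-R''(h)$ at each $h\neq h^*$. Hence $h_+\to h^*$ and $T/T_c\to T^*/T_c$. As $\Delta_1/T\to\infty$, the bound $\Phi\ge R(\epsilon_-)+R(0)$ gives $T/T_c\to0$. Every temperature in $(0,T^*)$ is therefore attained.

Lastly, consider commensurate trains with $k_1\to0$ at fixed $k_0$ and $T>0$. In this limit $\epsilon_\pm\to k_0/2$, and $n_s$ tends to its normal-state value $2h/k_0$. The condition $n_s=1$ then forces $h\to k_0/2$. Throughout the range of integration in (S18), $\partial_t\Phi\to R'(k_0)/k_0>0$. Thus $Y_->1$ for small enough $k_1$, and these commensurate trains are unstable.
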